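\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,amscd,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introapplication}{Application}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rec}{rec}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
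\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sE}{\mathscr E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bt}{\mathbf t}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hM}{\widehat M}
\newcommand{\LG}[1]{{}^{L}#1}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Saff}{S_{\mathrm{aff}}}
\newcommand{\Xr}{X_{\mathrm r}}
\newcommand{\Xnr}{X_{\mathrm{nr}}}
\newcommand{\up}{^{\uparrow}}

\title[Transferring block comparisons from depth zero]
{A short proof that comparisons of tame Bernstein blocks
transfer from depth zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mishra proved that the comparison of a tame Bernstein block with a
block of rigidly enhanced Langlands parameters reduces to depth zero,
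and he lifted the Solleveld--Xu correspondence to positive depth. We
give short proofs of both results.

The long step in the original proof removes the parameters from a
twisted crossed product of an affine Hecke algebra by a possibly
infinite group. We remove them from one irreducible Coxeter factor at
a time, before the group is adjoined. For a simply laced factor,
Lusztig's asymptotic algebra respects all symmetries. Any other factor
has at most one nontrivial symmetry, and two linear equations
determine its action on simple modules. On the Galois side, the orbits
and inertial groups before and after reduction are read off from a
single torus.
\end{abstract}
\maketitle

\section{Introduction}
Fix a nonarchimedean local field $F$ of residue characteristic $p$, a
connected reductive $F$-group $G$, and a Bernstein block
$\fs=[L,\pi]_G$. The irreducible representations in $\fs$ are
parametrized by a twisted extended quotient. So are the enhanced
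Langlands parameters in a block on the Galois side. Mishra
\cite[Theorem~1.1]{Mis} showed that for a tame block the problem of
comparing the two quotients reduces to depth zero. We give a shorter
proof of this theorem. We also reprove its main application
\cite[Theorem~15.2]{Mis}, which carries out a suggestion of Solleveld
and Xu.

\begin{introapplication}[Theorem~\ref{thm:application}]
Let $\fs$ be a tame block whose reduction to depth zero has
$F$-non-singular supercuspidal support. Reduce enhanced parameters
with the tower and the characters that are used to reduce
representations. Then the Solleveld--Xu bijection on the reduced block
has a unique lift to a bijection from the irreducible representations
in $\fs$ onto a block of rigidly enhanced parameters of $G$.
\end{introapplication}

The idea of comparing two extended quotients is due to
Aubert--Baum--Plymen--Solleveld \cite{ABPS}, and Aubert--Xu \cite{AX}
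developed it for individual blocks. The quotient on the Galois side
was constructed by Aubert--Moussaoui--Solleveld \cite{AMS} and, for
rigid enhancements, by Dillery--Schwein \cite{DS}. Solleveld
\cite[Theorem~9.9]{SolEndo} parametrized every Bernstein block by a
twisted extended quotient. His cocycles come from intertwining
operators, whereas those of \cite{Mis} come from a type. We work with
the latter. The reduction of representations is due to
Adler--Fintzen--Mishra--Ohara (AFMO) \cite{AFMO1,AFMO2}, and the
underlying reduction of Weil parameters appears in Dat--Fintzen
\cite{DF}.

\subsection*{The two reductions}
Let $G$ be tamely split and $p\ne2$. A tame type datum for $\fs$
(\S\ref{sec:types}) gives a twisted Levi subgroup $H=G^0$ and a
depth-zero block $\fs_{-1}=[L^0,\pi_{-1}]_H$. Let $P$ and $P_0$ be the
sets of irreducible representations in $\fs$ and $\fs_{-1}$. The AFMO
equivalence gives a bijection $D_{\rm p}:P\to P_0$.

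A wild reduction datum (\S\ref{sec:wild}) contains an embedding
$j:\LG H\to\LG G$ and a cocycle $\varkappa:W_F\to Z(\hH)$. A tame
cuspidal seed determines a block $Y_0$ of enhanced parameters for $H$.
Its twist by $\varkappa$ determines a block $Y$ for $G$.

Each of $P,P_0,Y,Y_0$ has a family of stabilizer algebras, denoted
$\bA,\bA_0,\bA^\vee,\bA_0^\vee$. Their twisted extended quotients are
$\sE,\sE_0,\sE^\vee,\sE_0^\vee$. Let $b^\vee:Y\to\sE^\vee$ and
$b_0^\vee:Y_0\to\sE_0^\vee$ be the Dillery--Schwein bijections. The
goal is a pair of commutative squares
\begin{equation}\label{eq:squares}
\begin{CD}
 P @>{b}>> \sE\\
 @V{D_{\rm p}}VV @VV{d_{\rm p}}V\\
 P_0 @>{b_0}>> \sE_0
\end{CD}
\qquad\qquad
\begin{CD}
 Y @>{b^\vee}>> \sE^\vee\\
 @V{D_\vee}VV @VV{d_\vee}V\\
 Y_0 @>{b_0^\vee}>> \sE_0^\vee
\end{CD}
\end{equation}
in which $d_{\rm p}$ and $d_\vee$ are induced by isomorphisms of
families. Such isomorphisms are called comparisons
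(Definition~\ref{def:family}).

\subsection*{The transfer theorem}
\begin{theorem}[Transfer from depth zero]\label{thm:main}
Fix a tame type datum, a wild reduction datum and a seed, with matching
reduced groups, supporting Levi subgroups and rigid structures.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a comparison $\delta_{\rm p}:\bA\to\bA_0$, inducing a
bijection $d_{\rm p}$, and there is a bijection $b_0:P_0\to\sE_0$.
For any choice of $b_0$, put $b=d_{\rm p}^{-1}b_0D_{\rm p}$.
\item Division by $\varkappa$ is a bijection $D_\vee:Y\to Y_0$. There
is a comparison $\delta_\vee:\bA^\vee\to\bA^\vee_0$ whose induced map
$d_\vee$ makes the right square of \eqref{eq:squares} commute.
\item Let $\gamma_0:\bA_0\to\bA_0^\vee$ be a comparison, inducing
$Q_0$. Then $\gamma=\delta_\vee^{-1}\gamma_0\delta_{\rm p}$ is a
comparison $\bA\to\bA^\vee$. It induces the unique bijection $Q$ with
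$d_\vee Q=Q_0d_{\rm p}$, and
\[
 (b^\vee)^{-1}Qb=D_\vee^{-1}\mathcal L_0D_{\rm p},
 \qquad \mathcal L_0=(b_0^\vee)^{-1}Q_0b_0 .
\]
The inverse reductions recover $\gamma_0$ from $\gamma$.
\end{enumerate}
\end{theorem}

The families and the vertical maps are those of \cite{Mis}. Since $b_0$
is arbitrary in (iii), the statement includes the bijection constructed
there. We construct $b_0$ by another method, which does not need the
hypothesis $p\nmid|W_{\rm abs}(H)|$ of \cite{Mis}. We do not claim that
the two constructions agree. Nor do we treat the supplementary results
of \cite{Mis} on geometric charts, pinnings and normalized supports.

\subsection*{Outline of the proofs}
The depth-zero Hecke algebra is a twisted crossed product
$\cH_q\rtimes_c\Omega$. The group $\Omega$ can be infinite and can move
every special vertex. To pass from $q$ to $1$, \cite[\S6]{Mis} absorbs
a central lattice, localizes to graded Hecke algebras, and realizes
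these geometrically by means of Ohara's theorem \cite{Oha}. It then
enlarges the lattice, controls a mixed cocycle, and glues the local
results.

Section~\ref{sec:removal} replaces all of these steps. The group
$\Omega$ acts on $\cH_q$ through the finite symmetry group of the
Coxeter graph. It suffices to match the simple modules of $\cH_q$ and
$\cH_1$ together with their intertwiners for this finite group, and
this can be done on each irreducible factor. Unequal parameters occur
only on graphs with at most two symmetries, and there no cocycle can
arise. We quote two theorems on ordinary, untwisted affine Hecke
algebras, due to Lusztig \cite{Lus3} and Solleveld \cite{Sol}. The use
of the asymptotic algebra for extended quotients and crossed products
goes back to \cite{BN,ABP,ABPSInner}. The count in
Lemma~\ref{lem:two} allows us to avoid that algebra for unequal
parameters.

Sections~\ref{sec:types} and~\ref{sec:wild} construct the vertical
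maps. Lemmas~\ref{lem:intertwining} and~\ref{lem:cancel}, the tensor
map in Proposition~\ref{prop:dp} and the rescaling in
Proposition~\ref{prop:b0} follow arguments of \cite{Mis}, and we give
their proofs in full. No result of \cite{Mis} is assumed.

\section{Families of stabilizer algebras}\label{sec:families}
Algebras are over $\C$ and modules are left modules. For an algebra,
$\Irr$ denotes the set of classes of finite-dimensional simple modules.

\begin{definition}[Families and comparisons]\label{def:family}
A \emph{family} consists of a torsor $T$ under a complex torus, a
finite group $W$ acting on $T$, a twisted group algebra $A_t$ of each
stabilizer $W_t$, and transports $\Irr A_t\to\Irr A_{wt}$. The
transports respect composition and are trivial for $w\in W_t$. The
\emph{twisted extended quotient} of the family is
$(\coprod_t\Irr A_t)/W$.

A \emph{comparison} of two families consists of isomorphisms
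$\iota:W\to W'$, $f:T\to T'$ and $a_t:A_t\to A'_{f(t)}$. Here $f$ is
$\iota$-equivariant, $a_t$ sends degree $w$ to degree $\iota(w)$, and
the $a_t$ commute with the transports on simple classes. A comparison
induces the bijection $[t,V]\mapsto[f(t),V\circ a_t^{-1}]$ of quotients.
\end{definition}

Comparisons can be composed and inverted, and the induced bijections
respect both operations.

On the representation side the families come from Clifford theory. Let
$B=\bigoplus_{w\in W}Du_w$ be graded by a finite group $W$, with
neutral component $D$ and homogeneous units $u_w$. Write
$\Irr D=\{E_t:t\in T\}$, with $W$ acting through conjugation by the
$u_w$. Divide $\bigoplus_{w\in W_t}Du_w$ by the ideal generated by the
annihilator of $E_t$ in $D$. The quotient has neutral component
$\End(E_t)$. Let $A_t$ be the centralizer of this matrix algebra. By
the Skolem--Noether theorem, $A_t$ is a twisted group algebra of $W_t$
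and the quotient is $\End(E_t)\otimes A_t$. Conjugation by the $u_w$
gives the transports. Clifford theory \cite{Dade} gives a bijection
\begin{equation}\label{eq:clifford}
 \Bigl(\coprod_{t\in T}\Irr A_t\Bigr)\big/W\xrightarrow{\ \sim\ }\Irr B,
 \qquad [t,V]\longmapsto\Ind(E_t\otimes V).
\end{equation}
This construction is functorial for isomorphisms of graded algebras.

\part{Representations}

\section{Parameter removal for crossed products}\label{sec:removal}
Let $(\Waff,\Saff)$ be a finite product of irreducible affine Coxeter
systems. Let $q:\Saff\to\R_{>0}$ be constant on conjugate reflections,
and let $\cH_q$ be the Hecke algebra. Thus $\cH_1=\C[\Waff]$. The
finite group $\Xi=\Aut(\Waff,\Saff,q)$ acts on both $\cH_q$ and $\cH_1$.

Suppose $\Xi$ acts on an algebra $\cA$. Given a homomorphism
$\Omega\to\Xi$ and $c\in Z^2(\Omega,\C^\times)$, put
\[
 \cA\rtimes_c\Omega=\bigoplus_{\omega\in\Omega}\cA e_\omega,\qquad
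 e_\omega a=\omega(a)e_\omega,\qquad
 e_\omega e_{\omega'}=c(\omega,\omega')e_{\omega\omega'} .
\]

\begin{theorem}[Parameter removal]\label{thm:removal}
There is a bijection $V\mapsto V'$ from $\Irr\cH_q$ to $\Irr\cH_1$ with
the following property. For every group $\Omega$, homomorphism
$\Omega\to\Xi$ and cocycle $c$, there is a bijection
\[
 \Irr(\cH_q\rtimes_c\Omega)\xrightarrow{\ \sim\ }
 \Irr(\cH_1\rtimes_c\Omega),\qquad M\longmapsto M',
\]
such that $V$ has the same multiplicity in $M$ as $V'$ has in $M'$.
\end{theorem}

\subsection{Matchings}
Choose one module in each class of $\Irr\cA$. For $g\in\Xi$ put
\[
 I_g(V_1,V_2)=\{\phi\in\Hom_\C(V_1,V_2):
        \phi(av)=g(a)\phi(v)\text{ for all }a,v\}.
\]
By Schur's lemma this is a line for exactly one $V_2$, written $gV_1$,
and it is zero otherwise. Composition maps $I_g\times I_h$ to $I_{gh}$.

\begin{definition}
Let $\Xi$ act on $\cA$ and $\cA'$. A \emph{matching} is a bijection
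$V\mapsto V'$ from $\Irr\cA$ to $\Irr\cA'$, together with linear
isomorphisms $I_g(V_1,V_2)\to I_g(V_1',V_2')$, $\phi\mapsto\phi'$, that
respect composition.
\end{definition}
Matchings can be composed and inverted.

\begin{lemma}[Crossed products]\label{lem:crossed}
A matching induces a bijection
$\Irr(\cA\rtimes_c\Omega)\to\Irr(\cA'\rtimes_c\Omega)$ that preserves
the multiplicities of corresponding simple modules.
\end{lemma}
\begin{proof}
Let $M$ be a finite-dimensional $\cA\rtimes_c\Omega$-module that is
semisimple over $\cA$, and write $M=\bigoplus_VV\otimes M_V$. Then
$e_\omega$ acts on $V\otimes M_V$ by a tensor $\phi\otimes m$, with
$\phi\in I_\omega(V,\omega V)$ and $m\in\Hom(M_V,M_{\omega V})$. Put
$M'=\bigoplus_VV'\otimes M_V$, and let $e_\omega$ act on
$V'\otimes M_V$ by $\phi'\otimes m$. The map $\phi\mapsto\phi'$ is
linear and multiplicative, so the relations among the $e_\omega$ still
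hold. A homomorphism of such modules is given by maps on the spaces
$M_V$, and the same maps define a homomorphism of the primed modules.
The inverse matching gives an inverse functor. Finally, a simple
finite-dimensional module is semisimple over $\cA$, because its
$\cA$-socle is nonzero and stable under every $e_\omega$.
\end{proof}

In the next two subsections $(\Waff,\Saff)$ is irreducible. Write
$\Waff=\Xr\rtimes W_f$, where $\Xr$ is the root lattice of a reduced
root system with Weyl group $W_f$. Let $X$ be the weight lattice. Then
$X\rtimes W_f=\Waff\rtimes\Pi$, where $\Pi\simeq X/\Xr$ acts faithfully
on the Coxeter graph. If $\Pi$ preserves $q$, then
$\cH_q^e=\cH_q\rtimes\Pi$ is the affine Hecke algebra with lattice $X$.

\subsection{Simply laced factors}
In types $\widetilde A_n$ ($n\ge2$), $\widetilde D_n$ and
$\widetilde E_n$ all simple reflections are conjugate, so $q$ is
constant. Let $J$ be Lusztig's asymptotic algebra of $\Waff$, and let
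$\phi_q:\cH_q\to J$ be his homomorphism. Both are defined from the
Coxeter system alone, through the Kazhdan--Lusztig basis and the
$a$-function. Hence $\Xi$ acts on $J$ and $\phi_q$ is
$\Xi$-equivariant. For $X\rtimes W_f$ the corresponding objects are
$J^e=J\rtimes\Pi$ and $\phi_q\rtimes\mathrm{id}$.

The $a$-value of a simple module of any of these algebras is the
largest $a(w)$ such that the canonical basis element indexed by $w$
acts nontrivially. It is unchanged by $\Xi$. It is also unchanged on
passing to the constituents of an induction or restriction between
$\Waff$ and $\Waff\rtimes\Pi$. For a simple module $N$ of $J$ or $J^e$,
let $\tau N$ be the sum, with multiplicities, of the composition
factors of $\phi_q^*N$ that have the same $a$-value as $N$.

\begin{theorem}[Lusztig {\cite[Theorem~3.4]{Lus3}}; see also \cite{Xi}]
\label{thm:lusztig}
If $q=1$ or $q$ is not a root of unity, then $\tau N$ is simple for
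every simple $J^e$-module $N$, and $\tau:\Irr J^e\to\Irr\cH_q^e$ is a
bijection.
\end{theorem}

\begin{lemma}[Equal parameters]\label{lem:equal}
If $q$ is constant, then $\cH_q$ and $\cH_1$ admit a matching.
\end{lemma}
\begin{proof}
It suffices to match $J$ with $\cH_q$ for each $q>0$, including $q=1$.

We first show that $\tau:\Irr J\to\Irr\cH_q$ is a bijection. Extend
$\tau$ linearly to Grothendieck groups. It commutes with $\Xi$, with
induction and with restriction. Give each Grothendieck group the form
for which the simple classes are orthonormal. Induction along the
finite group $\Pi$ preserves semisimplicity, so
$\langle\Ind x,\Ind y\rangle=\sum_{\omega\in\Pi}\langle x,\omega y\rangle$.
By Theorem~\ref{thm:lusztig}, $\tau$ is an isometry for the extended
algebras. For $N_1,N_2\in\Irr J$ we obtain
\begin{equation}\label{eq:isometry}
 \sum_{\omega\in\Pi}\langle\tau N_1,\tau(\omega N_2)\rangle
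 =\sum_{\omega\in\Pi}\langle N_1,\omega N_2\rangle .
\end{equation}
Take $N_1=N_2=N$. The right side is the order of the stabilizer of $N$,
so $\tau N\ne0$. Each element of that stabilizer contributes
$\langle\tau N,\tau N\rangle$ on the left. Hence $\tau N$ is simple,
and $\tau(\omega N)\ne\tau N$ whenever $\omega N\ne N$. If
$\tau N_1=\tau N_2$, then \eqref{eq:isometry} shows that $N_1$ and
$N_2$ are conjugate, so they are equal. Every simple $\cH_q$-module
occurs in the restriction of a simple $\cH_q^e$-module, so $\tau$ is
onto.

Thus $\tau N$ has multiplicity one in $\phi_q^*N$. Let $N^-$ be the
largest $\cH_q$-submodule of $N$ in which $\tau N$ does not occur. The
socle of $N/N^-$ is $\tau N$. A nonzero element of $I_g(N_1,N_2)$ is
invertible and is $g$-semilinear over $\cH_q$. It therefore carries
$N_1^-$ onto $N_2^-$ and induces a nonzero element of
$I_g(\tau N_1,\tau N_2)$. This assignment is linear and respects
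composition.
\end{proof}

\subsection{The other factors}
The graphs $\widetilde F_4$ and $\widetilde G_2$ have no nontrivial
automorphism. Each of $\widetilde A_1$, $\widetilde B_n$ and
$\widetilde C_n$ has exactly one, and $|\Pi|=2$ in these types. So in
all remaining cases either $\Xi=1$, or $\Xi=\Pi$ has order two.

Let $\cH'$ be $\cH_q$ or, when $\Xi\neq1$, $\cH_q^e$. Let $X'$ be its
lattice, so that $\C[X']\subset\cH'$ in the Bernstein presentation. For
a set $I$ of simple roots, let $\cH'_I$ be generated by $\C[X']$ and
the generators indexed by $I$. A \emph{Langlands datum} is a pair
$(I,\sigma)$, with $\sigma\in\Irr\cH'_I$, such that every weight $\chi$
of $\sigma$ satisfies
\begin{equation}\label{eq:langlands}
 \log|\chi|\in\log\nu+\sum_{\alpha\in I}\R_{\le0}\,\alpha^\vee .
\end{equation}
Here $\nu\in\Hom(X',\R_{>0})$ is independent of $\chi$, equals $1$ on
$I$, and exceeds $1$ on the other simple roots. The module induced from
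$\sigma$ has a unique simple quotient, and each $V\in\Irr\cH'$ arises
from exactly one datum \cite[Theorem~2.2.4]{Sol}. Put
\[
 \bt(V)=W_f\cdot\frac{\chi}{|\chi|}\,\nu\ \in\ \Hom(X',\C^\times)/W_f .
\]
The weights of $\sigma$ lie in one orbit of the Weyl group of $I$, and
that group fixes $\nu$. So $\bt(V)$ does not depend on $\chi$.

\begin{theorem}[Solleveld {\cite[Theorem~2.3.1]{Sol}}]\label{thm:solleveld}
For affine Hecke algebras with positive parameters there are maps
$\zeta^*$ from simple modules to finite-dimensional representations of
$X'\rtimes W_f$ with these properties. The images of the simple modules
form a basis of the rational Grothendieck group. The map $\zeta^*$
preserves temperedness and the unitary part of the central character.
It sends the Langlands quotient attached to a twisted tempered module
to the representation induced from the same twist of the image of that
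module.
\end{theorem}

A tempered representation of an extended affine Weyl group has unitary
weights. Hence all constituents of $\zeta^*(V)$ have central character
$\bt(V)$. The basis property then gives, for each orbit $W_f\chi$,
\begin{equation}\label{eq:count}
 \#\{V\in\Irr\cH':\bt(V)=W_f\chi\}=\#\Irr\bigl((W_f)_\chi\bigr).
\end{equation}
The right side is finite and does not depend on $q$.

\begin{lemma}[At most two symmetries]\label{lem:two}
In types $\widetilde A_1$, $\widetilde B_n$, $\widetilde C_n$,
$\widetilde F_4$ and $\widetilde G_2$, the algebras $\cH_q$ and $\cH_1$
admit a matching that preserves $\bt$.
\end{lemma}
\begin{proof}
If $\Xi=1$, a matching is just a bijection, and \eqref{eq:count}
supplies one. Suppose $\Xi=\Pi=\{1,g\}$.

Let $V^e\in\Irr\cH_q^e$ have Langlands datum $(I,\sigma^e)$, and let
$V$ be a constituent of its restriction to $\cH_q$. This restriction is
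semisimple, so $V$ is a quotient of it. Restriction to the root lattice
commutes with parabolic induction, by the Bernstein basis. Therefore
$V$ is a quotient of the module induced from some composition factor
$\sigma$ of the restriction of $\sigma^e$. The weights of $\sigma$ are
restrictions of weights of $\sigma^e$, and condition
\eqref{eq:langlands} is the same for both lattices. So $(I,\sigma)$ is
the Langlands datum of $V$, and
\begin{equation}\label{eq:restrict}
 \bt(V)=\bt(V^e)|_{\Xr}.
\end{equation}
Since $V$ and $gV$ lie under the same $V^e$, we have $\bt(gV)=\bt(V)$.

Suppose that on a given fibre of $\bt$ the involution $g$ has $m$ fixed
points and $n$ free orbits. The fibre has $m+2n$ elements. A fixed
module has two extensions to $\cH_q^e$, and a free orbit induces to one
simple module. By \eqref{eq:restrict}, $2m+n$ is the total size of the
fibres for $\cH_q^e$ above the given one. By \eqref{eq:count}, both
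$m+2n$ and $2m+n$ keep their values when $q$ is replaced by $1$. Hence
so do $m$ and $n$. This gives a $\Xi$-equivariant bijection
$V\mapsto V'$ that preserves $\bt$.

For each algebra choose $\phi_V\in I_g(V,gV)$ with
$\phi_{gV}\phi_V=\mathrm{id}$. On a free orbit take two mutually
inverse maps. At a fixed point rescale a nonzero intertwiner, whose
square is a scalar. Sending $\phi_V$ to $\phi_{V'}$ and identities to
identities defines the matching.
\end{proof}

\begin{example}[Rank one]
Take $\widetilde A_1$ with equal parameters and root $\alpha$. Over
$\chi(\alpha)=1$ the equations are $m+2n=2$ and $2m+n=4$, so both
modules are fixed. For $q>1$ they are the Steinberg module and an
irreducible unitary principal series module. Over $\chi(\alpha)=-1$
the equations are $m+2n=2$ and $2m+n=1$, so the two modules are
exchanged. They are the characters that take different values on the
two Coxeter generators.
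\end{example}

\subsection{Products}
\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Write $\cH_q$ as the tensor product of the Hecke algebras of its
irreducible factors. Identify factors that are isomorphic, with their
parameters, with one fixed model. Choose a matching for each model by
Lemma~\ref{lem:equal} or Lemma~\ref{lem:two}. The simple modules are
the products $\bigotimes_iV_i$, and we send such a product to
$\bigotimes_iV_i'$.

An element $g\in\Xi$ is a permutation $\varsigma$ of isomorphic factors
followed by automorphisms $g_i$ of the models. The map
$(\phi_i)\mapsto(\bigotimes_i\phi_i)\circ\varsigma$ identifies
\[
 \bigotimes_iI_{g_i}(V_{\varsigma^{-1}(i)},U_i)
 \ \simeq\ I_g\Bigl(\bigotimes_iV_i,\bigotimes_iU_i\Bigr).
\]
In these coordinates composition is computed factor by factor. The
tensor product of the chosen matchings is therefore a matching for
$\Xi$. Apply Lemma~\ref{lem:crossed}.
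\end{proof}

\begin{remark}[Invariants of the bijection]
If $\omega\in\Omega$ acts trivially on $\Waff$, then $e_\omega$ acts by
the same operators on the multiplicity spaces of $M$ and $M'$. So the
characters of a central lattice are retained. The map $V\mapsto V'$
also preserves the unitary part of the central character. In
Lemma~\ref{lem:two} this holds by construction. In
Lemma~\ref{lem:equal} it follows from the identification of
$\phi_q^*N$ with a standard module \cite[Theorem~4.2]{Lus4}, \cite{BKK}.
We do not use this remark below.
\end{remark}

\section{The reduction square for types}\label{sec:types}
\subsection{The tame type datum}
In this section an algebraic group stands for its group of $F$-points.
Fix a Kim--Yu datum with the quadratic twist, as in
\cite[\S4.1]{AFMO2}. It contains a Levi subgroup $L^0\subset H$ and a
point $y$ in the enlarged building of $L^0$, whose image $[y]$ in the
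reduced building is a vertex. It also contains a depth-zero cuspidal
representation $\rho_0$ of the full stabilizer $K_0=L^0_y$. If $A_{L^0}$
is the split centre of $L^0$, then $L=Z_G(A_{L^0})$ and $L\cap H=L^0$.
The datum produces a pair $(K,\rho)$ in $L$ that is contained in $\pi$.
Let $\cN$ be the stabilizer in $N_H(L^0)$ of $[y]$ and of the class of
$\rho_0$. It normalizes $L$. Put $\cN_L=\cN\cap L=\cN\cap L^0$.

We use the following results of AFMO.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*]
\item We have $K=K_0K_+$ and $K\cap H=K_0$, where $\cN$ normalizes
$K_0$ and $K_+$. Moreover $\rho=\rho_0\otimes\eta$, where $\rho_0$ is
inflated trivially across $K_+$, and $\eta$ extends to a representation
$\widetilde\eta$ of $K\cN$ \cite[\S4.1, Proposition~4.3.4]{AFMO2}. We
fix $\widetilde\eta$.

\item The pair $(K,\rho)$ is a type for a finite set of blocks of $L$.
It has $G$-covers $(K_x,\rho_x)$, indexed by the generic points $x$ of
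$y+X_*(A_{L^0})\otimes\R$. For all opposite parabolic subgroups $LU$
and $L\bar U$ we have $K_x=(K_x\cap\bar U)K(K_x\cap U)$, and $\rho_x$
is trivial on the outer factors. Given $x$ and $x'$, one can choose $U$
with $K_x\cap U\subset K_{x'}$. For $n\in\cN$ we have
$nK_xn^{-1}=K_{nx}$. The intertwining set of $\rho_x$ is $K_x\cN K_x$.
The same statements hold for $(K_0,\rho_0)$ in $L^0\subset H$. See
\cite[Axiom~3.4.1]{AFMO1} and
\cite[\S4.1, Lemma~4.3.2, Proposition~4.3.5]{AFMO2}.

\item The Hecke algebras of the covers in $G$ and in $H$ are isomorphic
\cite[Theorem~4.3.11]{AFMO2}. A fixed isomorphism defines $D_{\rm p}$.
\end{enumerate}

Let $B$ be the Hecke algebra of $(K,\rho)$ in the group $K\cN$. It is
spanned by symbols $[n,A]$, linear in $A$, where $n\in K\cN$ and $A$ is
an endomorphism of the space of $\rho$ with
$A\rho(k)=\rho(n^{-1}kn)A$ for $k\in K$. The relations are
\[
 [nk,A]=[n,\rho(k)A],\qquad [n,A]\,[n',A']=[nn',A'A].
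\]
For a representation $\sigma$ of a subgroup containing $K$ and $n$, the
symbol $[n,A]$ acts on $E_\sigma=\Hom_K(\rho,\sigma)$ by
$f\mapsto\sigma(n)fA$. By Schur's lemma $B$ is a twisted group algebra
of $K\cN/K=\cN/K_0$. Let $D\subset B$ be the part in degrees
$\cN_L/K_0$. Define $D_0\subset B_0$ in the same way from $(K_0,\rho_0)$.

\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*,start=4]
\item There is a decomposition $\cN/K_0=\Waff\rtimes\Omega$, where
$\Omega$ preserves $\Saff$ and a parameter function $q>1$. The algebra
$B_0$ has a homogeneous basis $(e_w)$ with $e_ve_w=e_{vw}$ in two cases:
when $v,w\in\Waff$ and their lengths add, and when one of $v,w$ lies in
$\Omega$ and the other in $\Waff$. If $c$ is the cocycle of
$(e_\omega)_{\omega\in\Omega}$, then $P_0=\Irr(\cH_q\rtimes_c\Omega)$.
See \cite[Choice~3.10.3, Proposition~3.10.7, Theorem~5.3.6]{AFMO1}.
\end{enumerate}
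AFMO use right modules. We have passed to the opposite Hecke algebra
and inverted their normalized intertwiners. Each operation inverts the
cocycle, so the same $c$ occurs in both places in (T4).

\subsection{Orbits and inertial groups}
Let $T$ be the orbit of $\pi$ under unramified twists, and let $W$ be
its stabilizer in $N_G(L)/L$. Define $T_0$ and $W_0$ likewise for
$\pi_{-1}$ and $H$. The next two results also hold at depth zero, with
the same proofs.

\begin{lemma}[Intertwining in the normalizer]\label{lem:intertwining}
An element of $N_G(L)$ intertwines $\rho$ if and only if it lies in
$K\cN$.
\end{lemma}
\begin{proof}
By (T1), $K\cN$ normalizes $\rho$. Conversely, let $g\in N_G(L)$
intertwine $\rho$. Both $K_x$ and ${}^gK_x$ decompose along $\bar ULU$,
and the factors in this cell are unique. So their intersection
decomposes too. As $\rho_x$ and ${}^g\rho_x$ are trivial on the
unipotent factors, $g$ intertwines $\rho_x$. Thus $g\in K_xnK_x$ for
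some $n\in\cN$, and $h=gn^{-1}$ lies in $K_xK_{nx}$.

Choose $U$ with $K_x\cap U\subset K_{nx}$. Then
$K_xK_{nx}=(K_x\cap\bar U)K_{nx}\subset\bar UKU$. Write $h=\bar uku$.
For $a\in Z(L)$ the element $a'=h^{-1}ah$ also lies in $Z(L)$, and
\[
 \bar uku=aha'^{-1}=({}^a\bar u)(aka'^{-1})({}^{a'}u).
\]
By uniqueness of the factors, $\bar u$ and $u$ centralize $Z(L)$. Hence
they are trivial, and $g\in Kn$.
\end{proof}

\begin{proposition}[The Levi algebra]\label{prop:levi}
The map $\sigma\mapsto E_\sigma$ is a bijection $T\to\Irr D$. The
natural map $\cN/\cN_L\to W$ is an isomorphism. Conjugation by
homogeneous units of $B$ induces the natural action of $W$ on $T$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:intertwining}, $D$ is the Hecke algebra of $(K,\rho)$
in $L$. The group $\cN_L/K_0$ acts faithfully by translations on
$y+X_*(A_{L^0})\otimes\R$. It is therefore abelian and torsion-free, so
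its twisted group algebra $D$ has no zero divisors. In particular $D$
has no nontrivial central idempotents, and $(K,\rho)$ is a type for a
single block. This proves the first assertion.

The group $\cN$ preserves the type, so it preserves $T$. Conversely,
suppose $n\in N_G(L)$ preserves $T$. Then $\pi$ contains both $\rho$
and ${}^n\rho$. Two representations of compact open subgroups that
occur in one irreducible representation intertwine, so some element of
$Ln$ intertwines $\rho$. Lemma~\ref{lem:intertwining} gives $n\in L\cN$.

Finally, for a unit $[n,A]$, the map $f\mapsto fA$ identifies $E_\sigma$
with $E_{{}^n\sigma}$. It carries the action of $[h,A']\in D$ to that
of $[nhn^{-1},A^{-1}A'A]=[n,A]\,[h,A']\,[n,A]^{-1}$.
\end{proof}

Thus $B=\bigoplus_{w\in W}Du_w$, and \S\ref{sec:families} gives the
family $\bA$ over $(T,W)$. In the same way $B_0$ gives $\bA_0$. These
are the endpoint families of \cite[\S\S5 and~7]{Mis}. There
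$\End(E_t)$ appears as the fibre of the Azumaya algebra $D$ at $t$, and
the endpoint algebra is identified with the normalizer algebra by the
rescaling of Proposition~\ref{prop:b0}.

\subsection{The two maps}
\begin{proposition}[The vertical map]\label{prop:dp}
The formula $[n,A]\mapsto[n,A\otimes\widetilde\eta(n)^{-1}]$, for
$n\in\cN$, defines a graded isomorphism $B_0\to B$. Its inverse induces
a comparison $\delta_{\rm p}:\bA\to\bA_0$.
\end{proposition}
\begin{proof}
By (T1), $A\otimes\widetilde\eta(n)^{-1}$ satisfies the required
intertwining identity for $\rho$. Since $\widetilde\eta$ is a
representation extending $\eta$, the formula respects both relations.
It is nonzero on each homogeneous line, so it is an isomorphism, and it
maps $D_0$ onto $D$.

By Proposition~\ref{prop:levi} and functoriality, we obtain
$W\simeq\cN/\cN_L\simeq W_0$, an equivariant bijection $f:T\to T_0$,
and graded isomorphisms of the stabilizer algebras that commute with
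transport. Twisting by an unramified character $\nu$ of $L$ multiplies
the action of the degree $h\in\cN_L$ by $\nu(h)$. Therefore
$f(\sigma\otimes\nu)=f(\sigma)\otimes\nu|_{L^0}$, and $f$ is an
isomorphism of torsors.
\end{proof}

From now on we normalize the base point by $\pi_{-1}=f(\pi)$.

\begin{proposition}[The depth-zero parametrization]\label{prop:b0}
There is a graded isomorphism $B_0\simeq\cH_1\rtimes_c\Omega$.
Consequently there is a bijection $b_0:P_0\to\sE_0$.
\end{proposition}
\begin{proof}
For $s\in\Saff$ the square $e_s^2$ is a nonzero scalar $m_s$. By (T4)
the $e_s$ satisfy the braid relations, and
$e_\omega e_se_\omega^{-1}=e_{\omega s\omega^{-1}}$. Two generators
joined by an odd braid relation are conjugate in $B_0$. So $m_s$ is
constant along odd bonds and along $\Omega$-orbits. Let $m_s^{1/2}$ be
the principal square root. The elements $m_s^{-1/2}e_s$ satisfy the
Coxeter relations, and the $e_\omega$ permute them. This defines a
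homomorphism $\cH_1\rtimes_c\Omega\to B_0$, which is bijective on every
homogeneous line. Now (T4), Theorem~\ref{thm:removal} and
\eqref{eq:clifford} give
\[
 P_0=\Irr(\cH_q\rtimes_c\Omega)\simeq\Irr(\cH_1\rtimes_c\Omega)
 =\Irr B_0\simeq\sE_0 .\qedhere
\]
\end{proof}

\part{Enhanced parameters}

\section{The reduction square for parameters}\label{sec:wild}
\subsection{Blocks of enhanced parameters}
Regard $G$ as a rigid inner twist of its quasi-split form $G^*$,
rigidified through a finite central subgroup $Z$ \cite{KalRigid,Dil}.
Let $\hG^+=\widehat{G^*/Z}$. A superscript $+$ denotes the full inverse
image in this cover. For a Weil parameter $\psi:W_F\to\LG G$ put
$\sC(\psi)=Z_{\hG}(\psi)^+$. An enhanced parameter is a triple
$(\psi,u,\varrho)$, where $u\in\sC(\psi)$ is unipotent and
$\varrho\in\Irr\pi_0Z_{\sC(\psi)}(u)$. It is \emph{relevant} if
$(Z(\hG)^{W_F})^+$ acts on $\varrho$ by the character attached to the
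rigid twist.

For a possibly disconnected reductive group $\sC$, generalized Springer
theory \cite[\S\S2--3]{DS} partitions the pairs $(u,\varrho)$ into
series. The series are indexed by conjugacy classes of cuspidal data
$\mathbf c=(\sK,v,\epsilon)$, with $\sK$ a quasi-Levi subgroup. The
series of $\mathbf c$ consists of the simple summands of an induced
perverse sheaf. The endomorphism algebra $A(\sC,\mathbf c)$ of that
sheaf is a twisted group algebra of $N_\sC(\mathbf c)/\sK$. Taking
multiplicity spaces gives a bijection $(u,\varrho)\mapsto V(u,\varrho)$
from the series onto $\Irr A(\sC,\mathbf c)$. We fix the auxiliary
choices once for each pair $(\sC,\mathbf c)$.

Let $\cM\subset\LG G$ be a Levi $L$-subgroup with dual group $\hM$, and
put $S=(Z(\hM)^{W_F})^\circ$. Then $\cM=Z_{\LG G}(S)$. Hence
$\hM=Z_{\hG}(S)$ and $N_{\hG}(\cM)=N_{\hG}(S)$. The torus of unramified
twists $\Xnr(\cM)=((Z(\hM)^{I_F})_{\rm Fr})^\circ$ is a quotient of
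$S$, because Frobenius has finite order on the centre and its
invariants map onto its coinvariants on the Lie algebra. For $s\in S$
write $s\psi$ for the corresponding twist $w\mapsto s^{\deg w}\psi(w)$.

A triple $(\psi,v,\epsilon)$ for $\cM$ is \emph{cuspidal} if it is
discrete in $\cM$ and $(v,\epsilon)$ is cuspidal for
$\sK=\sC(\psi)\cap\hM^+$. Put $\mathbf c=(\sK,v,\epsilon)$ and
$x_s=(s\psi,v,\epsilon)$. Let $T^\vee$ be the set of $\hM$-classes of
the $x_s$, and let $W^\vee$ be its stabilizer in $N_{\hG}(S)/\hM$.

\begin{theorem}[Dillery--Schwein
{\cite[Lemmas~4.6.8, 4.7.2, 4.8.6, Theorem~4.8.7]{DS}}]\label{thm:DS}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The block of $(\psi,v,\epsilon)$ consists of the $\hG$-classes of
triples $(s\psi,u,\varrho)$ with $s\in S$ and with $(u,\varrho)$ in the
series of $\mathbf c$ for $\sC(s\psi)$. The centre of $\sC(s\psi)$ acts
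on $\varrho$ as it does on $\epsilon$.
\item For $t=[x_s]$, the natural map
$N_{\sC(s\psi)}(\mathbf c)/\sK\to W^\vee_t$ is an isomorphism. The
algebras $A(\sC(s\psi),\mathbf c)$ form a family over
$(T^\vee,W^\vee)$. If $gx_s=x_{s'}$ with $g\in N_{\hG}(S)$, then
transport along $g$ corresponds to conjugation of pairs $(u,\varrho)$
by $g$.
\item The map $(s\psi,u,\varrho)\mapsto[[x_s],V(u,\varrho)]$ is a
bijection from the block onto the twisted extended quotient.
\end{enumerate}
\end{theorem}

Part (a) uses unnormalized cuspidal support. The normalized support
differs from it by an unramified twist, so it defines the same blocks.

\subsection{The wild reduction datum}
Let $\hH$ be embedded as a Levi subgroup of $\hG$, with cover $\hH^+$.
A \emph{wild reduction datum} consists of an $L$-embedding
$j:\LG H\to\LG G$ that extends this inclusion and is the identity on
the wild inertia group $P_F$, and of a cocycle
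$\varkappa\in Z^1(W_F,Z(\hH))$ such that
\begin{equation}\label{eq:wild}
 Z_{\hG}(\varkappa(P_F))=\hH .
\end{equation}
We regard $\LG H$ as a subgroup of $\LG G$ through $j$. A parameter
$\psi$ of $H$ is \emph{tame} if its $\hH$-component is trivial on
$P_F$. In that case put
\[
 \psi\up(w)=\varkappa(w)\psi(w),\qquad
 (\psi,u,\varrho)\up=(\psi\up,u,\varrho).
\]
This is a twist by a central cocycle of $\LG H$, so it is again a
parameter.

The \emph{seed} is a tame cuspidal triple $x=(\psi,v,\epsilon)$ for a
Levi $L$-subgroup $\cM_0\subset\LG H$. Put
$S=(Z(\hM_0)^{W_F})^\circ$ and $\cM=Z_{\LG G}(S)$. Matching of the
rigid structures means that the characters attached to the rigid twists
$H$ and $G$ are restrictions of the central character of $\epsilon$.
The block $Y_0$ and the family $\bA_0^\vee$ are those of $x$.
Lemma~\ref{lem:seed} will allow us to define $Y$ and $\bA^\vee$ from
$x\up$.

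\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\psi_1,\psi_2$ be tame parameters of $H$. An element $g\in\hG$
conjugates $\psi_1\up$ to $\psi_2\up$ if and only if it lies in $\hH$
and conjugates $\psi_1$ to $\psi_2$. In particular, $\psi_1$ in $\hH$
and $\psi_1\up$ in $\hG$ have the same group $\sC$.
\end{lemma}
\begin{proof}
On $P_F$ both lifts have $\hG$-component $\varkappa$, and $P_F$ acts
trivially on $\hG$. So a conjugating element lies in $\hH$ by
\eqref{eq:wild}. Every element of $\hH$ commutes with the values of
$\varkappa$.
\end{proof}

\begin{lemma}[The lifted seed]\label{lem:seed}
The group $\cM$ is a Levi $L$-subgroup with $(Z(\hM)^{W_F})^\circ=S$.
The triple $x\up$ is cuspidal for $\cM$, with the same datum
$\mathbf c$ as $x$.
\end{lemma}
\begin{proof}
The parameter $\psi\up$ centralizes $S$. So $\cM$ contains its image
and maps onto $W_F$, which makes it a Levi $L$-subgroup
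\cite[Lemma~3.5]{Bor}. Intersecting the common centralizer of
Lemma~\ref{lem:cancel} with $Z_{\hG}(S)$ gives
$Z_{\hM}(\psi\up)=Z_{\hM_0}(\psi)$. Hence $\sK$ is the same for both
triples. Choose a homomorphism $\theta$ from $\mathrm{SL}_2(\C)$ to
this centralizer attached to $v$. Then
\[
 S\subset(Z(\hM)^{W_F})^\circ\subset Z_{\hM}(\psi\up,\theta)^\circ
 =Z_{\hM_0}(\psi,\theta)^\circ=S,
\]
where the last equality is discreteness of $x$. So all these groups are
equal, and $x\up$ is discrete in $\cM$.
\end{proof}

\subsection{The square}
\begin{proposition}[Reduction of blocks and families]\label{prop:galois}
The blocks $Y_0$ and $Y$ consist of relevant parameters, and lifting is
a bijection $Y_0\to Y$. Let $D_\vee$ be its inverse. There is a
comparison $\delta_\vee:\bA^\vee\to\bA_0^\vee$ with
$d_\vee b^\vee=b_0^\vee D_\vee$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:seed} the same torus $S$ supplies the unramified
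twists on both sides, and $(s\psi)\up=s\psi\up$. Each $s\psi$ is tame,
so Lemma~\ref{lem:cancel} gives
\begin{equation}\label{eq:transporters}
 \{g\in N_{\hG}(S):gx_s\up=x_{s'}\up\}
 =\{g\in N_{\hH}(S):gx_s=x_{s'}\}\qquad(s,s'\in S).
\end{equation}

First consider the elements of \eqref{eq:transporters} that centralize
$S$. They define the equivalence relations on $S$ whose quotients are
$T^\vee$ and $T_0^\vee$. So these two torsors are the same quotient of
$S$.

Next, both inertial groups act faithfully on $S$. An element of the
normalizer preserves the orbit as soon as it sends one point into the
orbit. So each inertial group is the image in $\Aut(S)$ of the union of
the sets \eqref{eq:transporters}, and these sets describe its action on
the orbit. Hence $W^\vee=W_0^\vee$, with the same action.

For each point of the orbit use one representative $s$ on both sides.
The groups $\sC(s\psi)$ and $\sC(s\psi\up)$ are equal, and $\mathbf c$
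is common to both. So the two stabilizer algebras are the same algebra.
The gradings agree, since both are given by the action of
$N_{\sC(s\psi)}(\mathbf c)$ on $S$. The transports agree by
Theorem~\ref{thm:DS}(b) and \eqref{eq:transporters}. These
identifications form $\delta_\vee$.

By Theorem~\ref{thm:DS}(a), lifting maps $Y_0$ onto $Y$. It is
injective on classes by Lemma~\ref{lem:cancel}. It leaves $s$ and
$V(u,\varrho)$ unchanged, so the square commutes by
Theorem~\ref{thm:DS}(c). Finally, the groups
$(Z(\hG)^{W_F})^+\subset(Z(\hH)^{W_F})^+$ are central in every
$\sC(s\psi)$. They act on each $\varrho$ as they do on $\epsilon$,
which proves relevance.
\end{proof}

\part{Comparison of representations and parameters}

\section{Proof of the transfer theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) consists of Propositions~\ref{prop:dp} and~\ref{prop:b0}, and
part (ii) is Proposition~\ref{prop:galois}. Comparisons can be composed
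and inverted, so $\gamma=\delta_\vee^{-1}\gamma_0\delta_{\rm p}$ is a
comparison. It induces $Q=d_\vee^{-1}Q_0d_{\rm p}$. As $d_\vee$ is
bijective, this is the only solution of $d_\vee Q=Q_0d_{\rm p}$. The
two squares give
\[
 (b^\vee)^{-1}Qb=(d_\vee b^\vee)^{-1}Q_0(d_{\rm p}b)
 =D_\vee^{-1}(b_0^\vee)^{-1}Q_0b_0D_{\rm p}.
\]
The identity $\gamma_0=\delta_\vee\gamma\delta_{\rm p}^{-1}$ holds on
orbits, on groups and on each stabilizer algebra.
\end{proof}

\section{Blocks with non-singular reduced support}
\subsection{Marked towers}
The type datum contains a tame tower
$H=G^0\subsetneq\dots\subsetneq G^d=G$ and characters $\phi_i$ of
$G^i(F)$. For $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of
depth $r_i$, and $0<r_0<\dots<r_{d-1}$. As in \cite[\S13]{Mis}, a
\emph{marked tower} requires $p\nmid|W_{\rm abs}(G)|$ and consists of
the following data.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
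\item For $0\le i\le d$, a character of $(G^i/G^i_{\rm der})(F)$ that
pulls back to $\phi_i$, and a cocycle
$\varkappa_i:W_F\to Z(\widehat{G^i})^\circ$ representing its parameter.
\item Tame $L$-embeddings $\LG{G^i}\to\LG{G^{i+1}}$, with composite $j$.
\item A rigidifying cocycle for $G$ that takes values in a maximal
torus of $L^0$ and also rigidifies $H$ and $L^0$.
\end{enumerate}
For the existence of (M2) and (M3) see \cite[\S6.1 and Lemma~6.4]{KalCovers}.
By (M3) and functoriality of rigid duality \cite{KalRigid,Dil}, the
characters attached to $G$ and $H$ are restrictions of the one attached
to $L^0$. Each $Z(\widehat{G^i})$ is a $W_F$-stable subgroup of
$Z(\hH)$, so $\varkappa=\prod_{i=0}^d\varkappa_i$ lies in
$Z^1(W_F,Z(\hH))$.

\begin{proposition}[The datum of a tower]\label{prop:tower}
The pair $(j,\varkappa)$ is a wild reduction datum. If
$\cM_0=\LG{L^0}$, then $\hM=\widehat L$.
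\end{proposition}
\begin{proof}
Choose a tame maximal torus $\sT\subset L^0$ whose building contains
$y$, and a tame Galois splitting field $E$. View $\widehat\sT$ as a
maximal torus of $\hH$. Then $\Lambda=\varkappa(P_F)$ is a finite
$p$-subgroup of $\widehat\sT$.

Let $W'$ be the pointwise stabilizer of $\Lambda$ in the Weyl group of
$\hG$. The group $Z_{\hG}(\Lambda)$ is generated by its identity
component and representatives of $W'$. The image $\sT'$ of the
endomorphism $z\mapsto\prod_{w\in W'}w(z)$ of $\widehat\sT$ is a torus
fixed by $W'$. It contains $\Lambda$, because $p\nmid|W'|$. So the
representatives of $W'$ lie in the connected subgroup $Z_{\hG}(\sT')$
of $Z_{\hG}(\Lambda)$. Thus $Z_{\hG}(\Lambda)$ is connected, and it is
enough to find its roots.

It contains $\hH$. Let $\alpha$ be a root of $G^{i+1}$ that is not a
root of $G^i$. By the Langlands correspondence for tori,
$\alpha^\vee\circ\varkappa|_{W_E}$ corresponds to the character
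$\prod_k\phi_k\circ N_{E/F}\circ\alpha^\vee$ of $E^\times$. Restrict
this character to the filtration subgroup $E^\times_{r_i}$. The factors
with $k>i$ are trivial, since $\alpha^\vee$ maps into $G^k_{\rm der}$.
Those with $k<i$ are trivial, since the norm lands in $\sT(F)_{r_i}$
and $r_k<r_i$. The factor $k=i$ is nontrivial by genericity
\cite[Lemma~3.6.8]{KalReg}. As $P_F=P_E$ maps onto the principal units
of $E$, the character $\alpha^\vee$ is nontrivial on $\Lambda$. This
proves \eqref{eq:wild}.

The spaces $X_*(S)\otimes\R$ and $X_*(A_{L^0})\otimes\R$ are the parts
of $X^*(\sT)\otimes\R$ and $X_*(\sT)\otimes\R$ fixed by the Galois
group and by the Weyl group of $L^0$. An inner product invariant under
the Galois group and the Weyl group of $G$ identifies these two spaces,
and it takes each root to a multiple of its coroot. So $\alpha^\vee$
vanishes on $S$ exactly when $\alpha$ vanishes on $A_{L^0}$. Hence
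$\hM=\widehat L$.
\end{proof}

\subsection{Toral series}
Solleveld and Xu define blocks with the cuspidal support of \cite{AMS}.
The next lemma shows that this causes no discrepancy here. It is
\cite[Lemma~15.1]{Mis}, with a different proof.

\begin{lemma}[Toral support]\label{lem:toral}
Let $\sC$ be a complex reductive group, $\sT$ a maximal torus of
$\sC^\circ$, $\sK=Z_\sC(\sT)$, and $\epsilon\in\Irr(\sK/\sT)$. The
series of $(\sK,1,\epsilon)$ is the same in \cite{AMS} and in \cite{DS}.
\end{lemma}
\begin{proof}
Both theories refine Lusztig's cuspidal support for $\sC^\circ$. So
they agree on which pairs $(u,\varrho)$ have support of the form
$(\sK,1,\epsilon)$ for some $\epsilon$. We recover the conjugacy class
of this support from $\varrho$ by a rule valid in both.

Let $\sZ=Z_\sC(\sC^\circ)$, a normal subgroup of $\sC$. An element of
$\sK$ scales each simple root group, so it acts on $\sC^\circ$ as some
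element of $\sT$ does. Hence $\sK=\sT\sZ$, and $\epsilon|_\sZ$ is
irreducible and determines $\epsilon$. Since
$\sC=\sC^\circ N_\sC(\sT)$, the $\sC$-orbit of $\epsilon|_\sZ$
determines the conjugacy class of $(\sK,1,\epsilon)$.

In both theories, the local system of a pair in the series occurs in a
cohomology sheaf of a $\sC$-equivariant complex built from $\epsilon$.
One first forms the local system induced by $\epsilon$ on
$\sC\times^\sK\sT_{\rm reg}$ \cite[\S5]{AMS}, or on
$\sC\times^{\mathsf P}\operatorname{Lie}\mathsf U$ for a parabolic
$\mathsf P=\sK\mathsf U$ \cite[\S2.4]{DS}. One then applies direct
image and, in the first case, intermediate extension. The group $\sZ$
acts trivially on all the spaces involved. It acts on the fibres of the
induced local system through conjugates of $\epsilon|_\sZ$, and
additive functors preserve this property. Therefore $\varrho|_\sZ$ is a
sum of conjugates of $\epsilon|_\sZ$ in both theories.
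\end{proof}

\subsection{The lifted correspondence}
Suppose that $\pi_{-1}$ is $F$-non-singular in the sense of
\cite[\S2]{SX}. Solleveld and Xu attach to it a cuspidal enhanced
parameter $x=(\psi,1,\epsilon)$ of $L^0$, which is tame and relevant.
They construct a bijection $\rec_H$ from $P_0$ onto the block of $x$ in
the sense of \cite{AMS}, with rigid enhancements
\cite[Theorems~1, 3 and~10.4]{SX}. Fix the choices in their
construction, and take $x$ as the seed.

\begin{theorem}[Lifting the Solleveld--Xu correspondence]
\label{thm:application}
Fix a marked tower for the type datum, and assume that $\pi_{-1}$ is
$F$-non-singular. Let $Y$ be the block of $x\up$. Then $\rec_H$ maps
$P_0$ bijectively onto $Y_0$, and there is a unique bijection
$\mathcal L:P\to Y$ with $D_\vee\mathcal L=\rec_HD_{\rm p}$. If
$\rec_H(D_{\rm p}\Pi)=[\psi_0,u,\varrho]$, then
\[
 \mathcal L(\Pi)=[\,w\mapsto\varkappa(w)j(\psi_0(w)),\,u,\,\varrho\,].
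\]
\end{theorem}
\begin{proof}
The seed is discrete and has trivial unipotent part, so
$Z_{\hM_0}(\psi)^\circ=S$. Hence $\sK^\circ$ is a torus that maps onto
$S$. For each $s\in S$, the group $\sK$ is the centralizer of
$\sK^\circ$ in $\sC(s\psi)$. It follows that $\sK^\circ$ is a maximal
torus of $\sC(s\psi)^\circ$. In either convention the block of $x$ is
the union over $s$ of the series of $(\sK,1,\epsilon)$ in $\sC(s\psi)$.
By Lemma~\ref{lem:toral}, the target of $\rec_H$ is $Y_0$.

Proposition~\ref{prop:tower} gives the wild reduction datum, and (M3)
matches the rigid structures. By Proposition~\ref{prop:galois}, lifting
is a bijection $D_\vee^{-1}:Y_0\to Y$ between blocks of relevant
parameters. So $\mathcal L=D_\vee^{-1}\rec_HD_{\rm p}$ is the only
possible map, it is bijective, and it has the stated form.
\end{proof}

\end{document}
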